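\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\numberwithin{equation}{section}
\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\OO{{\mathcal O}}
\def\FF{{\mathcal F}}
\def\BB{{\mathcal B}}
\def\PP{{\mathcal P}}
\def\EE{{\mathcal E}}
\def\AP{AP_{pcb}^{Schur}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{The critical exponent of Schur approximation for $p$-adic symplectic groups and lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a non-Archimedean local field. Liao showed that $Sp_4(F)$ and its lattices fail the property $\AP$ of Lafforgue and de~la~Salle when $p\notin[4/3,4]$. We prove that, if the characteristic of $F$ is not $2$, these groups have $\AP$ for every $p\in(4/3,4)$. Their critical exponent is therefore exactly $4$. In characteristic $2$ the answer is different: the property fails for every $p\notin[3/2,3]$, and so does the operator space approximation property of the non-commutative $L^p$ spaces of the lattices, for $1<p<\infty$.
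\end{abstract}

\section{Introduction}

A Banach space has the approximation property when its identity map is a limit of finite rank operators, uniformly on compact sets. Operator spaces have two analogues of this notion: the operator space approximation property (OAP) and the stronger completely bounded approximation property (CBAP).

To a countable group $\Gamma$ one attaches the non-commutative $L^p$ spaces $L^p(L\Gamma)$ of its von Neumann algebra. Lafforgue and de~la~Salle \cite{LdlS} found an obstruction to the OAP of these spaces. It is the failure of a group property, $\AP$, defined by Schur multipliers on the Schatten class $S^p$ (see Section~2). Every group has this property for $p=2$, and for $p=\infty$ it is weak amenability.

In \cite{LdlS} the property is disproved for $SL_3$ when $p\notin[4/3,4]$. The group $Sp_4(\mathbb R)$ was treated, in smaller ranges, in \cite{dL,dLdlS}. Liao \cite{Liao} disproved it for $Sp_4(F)$, with $F$ any non-Archimedean local field, when $p\notin[4/3,4]$. The remaining exponents are related to Kakeya-type problems \cite{dlS}. Recently Lai and Liu \cite{LL1} proved that $SL_3$ over any local field has $\AP$ exactly for $4/3\le p\le4$. They left open the other groups of rank two, for which Parcet's conjecture \cite{Pa} makes analogous predictions over $\mathbb R$.

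\begin{thm}\label{main}
Let $F$ be a non-Archimedean local field of characteristic different from $2$. Then $Sp_4(F)$ and all its lattices have $\AP$ for every $p\in(4/3,4)$.
\end{thm}

This includes residue characteristic $2$, for instance $F=\mathbb Q_2$. Together with \cite{Liao}, it decides the property for all $p$ except $4$ and $4/3$. The assumption on the characteristic cannot be removed.

\begin{thm}\label{two}
Let $F$ be a local field of characteristic $2$. Then $Sp_4(F)$ and all its lattices fail $\AP$ for every $p\in[1,3/2)\cup(3,\infty]$.
\end{thm}

\begin{cor}\label{oap}
Let $\Gamma$ be a lattice in $Sp_4(F)$, with $F$ of characteristic $2$. Then $L^p(L\Gamma)$ has neither OAP nor CBAP for $p\in(1,3/2)\cup(3,\infty)$.
\end{cor}

For example, when $3<p<4$, the group $Sp_4(\F_q[T])$ has $\AP$ if and only if $q$ is odd.

\medskip\noindent{\bf Remark.} We do not decide the endpoints $p=4$ and $p=4/3$ in Theorem~\ref{main}. Our proof uses $p<4$ in an essential way, and the optimal power of the logarithm in the corresponding Euclidean estimate at $p=4$ is also unknown \cite{LL2}. In characteristic $2$, the exponents in $[3/2,3]\setminus\{2\}$ remain open. Theorem~\ref{main} does not give OAP for $L^p(L\Gamma)$.

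\medskip
The approximating functions are products of cutoffs of matrix entries, spread over many scales and estimated after localization to balls. This is the scheme used for $SL_3$ in \cite{LL1}. There it leads to incidences between points and lines, which are handled by fourth moments. For $Sp_4$ it leads to the cone multiplier in dimension three. In the Euclidean setting, the $L^4$ estimates for the cone lose a small power in \cite{GWZ}, and a logarithm in the operator-valued version \cite{LL2}. We can afford no loss.

We use the geometric fact, familiar from the study of the cone (see \cite{GWZ}), that a point off the cone lies on at most two of its tangent planes. The new ingredient is a trace inequality, Proposition~\ref{digit}, that turns this fact into a monotone quantity adapted to $S^p$. For $p<4$ the monotonicity is strict enough to remove the logarithm.

Section~2 recalls the definitions, states quantitative forms of the two theorems, and deduces the results above. Section~3 proves the cone estimate from the trace inequality, which is established in Section~4. Section~5 treats characteristic $2$.

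\section{Multipliers on Schatten classes}

Write $\|\cdot\|_p$ for the Schatten norm. For a bounded continuous function $f$ on a locally compact group $G$, let $m_f$ be the Schur multiplier with symbol $f(g^{-1}h)$.

\begin{defi}[\cite{LdlS}]
The group $G$ has $\AP$ if some net $(f_i)$ in the Fourier algebra $A(G)$ tends to $1$ uniformly on compact sets and satisfies $\sup_i\|m_{f_i}\|_{cbMS^p(L^2G)}<\infty$.
\end{defi}

We use the following facts from \cite{LdlS}.
\begin{itemize}
\item The completely bounded norm of $m_f$ is the supremum of the $S^p$ multiplier norms of the finite matrices $(f(g_i^{-1}h_j))$, repetitions being allowed (Theorem~1.19).
\item The property is unchanged when $p$ is replaced by its conjugate (Proposition~2.3), or $G$ by a lattice (Theorem~2.5). The $f_i$ may be taken compactly supported (Lemma~2.4) and biinvariant under a compact subgroup (Proposition~4.2).
\item For $1<p<\infty$, if $L^p(L\Gamma)$ has OAP, then $\Gamma$ has $\AP$ (Corollary~3.13).
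\end{itemize}

Given a function on the index set of a matrix, the \emph{pinching} by this function keeps the entries whose row and column have the same value, and erases the others. A pinching $\PP$ is an average of conjugations by diagonal unitaries, so it contracts every $S^p$. If the function takes at most $k$ values, then $X\le k\PP X$ for $X\ge0$.

We also need three martingale inequalities. Let $\EE_0,\dots,\EE_L$ be trace preserving conditional expectations onto decreasing subalgebras of a finite dimensional algebra, and put $\EE_{L+1}=0$. For $u=\EE_0u$, let $u_{(a)}=(\EE_a-\EE_{a+1})u$. Let $2<p<\infty$. The constants below depend only on $p$.
\begin{itemize}
\item[(M1)] If $u=u^*$, then $\|u\|_p^2\asymp\|\sum_a u_{(a)}^2\|_{p/2}$ \cite{PX}.
\item[(M2)] If $X\ge0$, there is $W$ with $\EE_jX\le W$ for all $j$ and $\|W\|_{p/2}\lesssim\|X\|_{p/2}$ \cite{Ju}.
\item[(M3)] Let $\|u\|_{BMO}^2$ be the largest of the operator norms of $\EE_j\sum_{a\le j}u_{(a)}u_{(a)}^*$ and $\EE_j\sum_{a\le j}u_{(a)}^*u_{(a)}$, over all $j$. Then $[BMO,L^2]_{2/p}=L^p$, with equivalent norms \cite{Mu}.
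\end{itemize}

From now on $F$ is a non-Archimedean local field, with ring of integers $\OO$, uniformizer $\pi$, valuation $v$, and residue field $\F$ of cardinality $q$. We put $G=Sp_4(F)$, for the antidiagonal symplectic form, $K=Sp_4(\OO)$, and $D(i,j)=\mathrm{diag}(\pi^{-i},\pi^{-j},\pi^j,\pi^i)$. Implicit constants depend only on $F$ and $p$.

Let $\mathcal X$ be a finite set in which each element $x$ carries a triple $(x_1,x_2,x_3)\in\OO^3$. Call $\mathcal X$ \emph{$L$-separated} if any two elements with $x_1\equiv y_1\bmod\pi^L$ carry the same triple. For $x_1\ne y_1$, put
$$\Phi(x,y)=x_3-y_3-\frac{(x_2-y_2)^2}{x_1-y_1}.$$
Let $T_n$ be the Schur multiplier that keeps the entries with $x_1\ne y_1$ and $v(\Phi(x,y))\ge n$. Let $\PP_j$ be the pinching by $x_1\bmod\pi^j$.

\begin{thm}\label{cone}
Suppose that $\mathrm{char}\,F\ne2$ and $2<p<4$. For every $L\ge1$, every $L$-separated $\mathcal X$, and every matrix $A$ indexed by $\mathcal X\times\mathcal X$,
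$$\sum_{|n|\le L}\|T_nA\|_p^p\lesssim L\,\|A\|_p^p.$$
\end{thm}

\begin{thm}\label{decay}
Suppose that $\mathrm{char}\,F=2$ and $3<p\le\infty$. For every $K$-biinvariant $f\in C_c(G)$ and every $k\ge5$,
$$|f(D(4k,2k))|\lesssim q^{-k(1-3/p)}\|m_f\|_{MS^p(L^2G)}.$$
\end{thm}

\noindent{\bf Proof of Theorem~\ref{two} and Corollary~\ref{oap} by Theorem~\ref{decay}:}
For $p>3$ and $k$ large, the estimate prevents a bounded net of biinvariant multipliers from tending to $1$ at $D(4k,2k)$. The facts recalled from \cite{LdlS} give the other assertions.
\qed

\noindent{\bf Proof of Theorem~\ref{main} by Theorem~\ref{cone}:}
It suffices to treat $G$, with $2<p<4$. The five dimensional representation of $G$, inside $\Lambda^2F^4$, preserves a symmetric bilinear form $(\cdot|\cdot)$ of Witt index $2$. Fix a basis $e_1,\dots,e_5$ of isotropic vectors. Fix a smooth function $\psi$ equal to $1$ on $[-\infty,1]$ and to $0$ on $[2,\infty)$, and set
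$$f_N(g)=\prod_{i,j=1}^5\psi\big(N^{-1}\log_q|(e_i|ge_j)|\big).$$
This function is locally constant and compactly supported, so it lies in $A(G)$. It equals $1$ on any given compact set once $N$ is large. We show that its multiplier norm is bounded independently of $N$.

\emph{Localization.} Let $\|g\|$ be the largest absolute value of an entry of $g\in G$, and let $\mathrm{dist}(g,h)=\log_q\|g^{-1}h\|$. The symbol $f_N(g^{-1}h)$ vanishes when $\mathrm{dist}(g,h)>R$, for an integer $R\asymp N$.

Choose an Iwasawa decomposition $g=n_gD(H_g)k_g$, with $H_g\in\mathbb Z^2$. The map $g\mapsto H_g$ is $1$-Lipschitz for the sup norm. Cut $\mathbb Z^2$ into squares of side $3R$, colour them with four colours according to parity, and choose a point $H_S$ in each square $S$. Declare $g$ and $h$ equivalent if $H_g$ and $H_h$ lie in the same square $S$, and $D(H_S)^{-1}n_g^{-1}n_hD(H_S)$ lies in the group of unipotent upper triangular matrices with $|n_{kl}|\le q^{8R(l-k)}$.

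The classes have diameter $O(R)$. Two distinct classes of the same colour are at distance more than $2R$, so their $R$-neighbourhoods are disjoint. Hence $m_{f_N}$ is a sum of four multipliers, each a direct sum of blocks whose rows lie in one class and whose columns lie in its $R$-neighbourhood. After a left translation, we may restrict to $g$ and $h$ of norm $q^{O(N)}$. We may also treat the $25$ factors separately. It remains to bound the symbol
$$\psi\big(N^{-1}\log_q|(z|z')|\big)$$
on finite families of isotropic vectors $z,z'$ with $|\log_q\|z\||,\,|\log_q\|z'\||\lesssim N$.

\emph{Coordinates.} The isotropic vectors not orthogonal to a given isotropic vector can be written $\mu\,\iota(x)$, with $\mu\in F^*$ and $x\in F^3$, in such a way that $(\iota(x)|\iota(y))$ is a constant multiple of
$$\mathsf q(x-y)=(x_1-y_1)(x_3-y_3)-(x_2-y_2)^2.$$
Any two points of the projective quadric lie in a common chart of this kind. By compactness and rescaling, the symbol splits into boundedly many blocks of the form
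$$\psi\big(\lambda_x+\lambda_y-v(\mathsf q(x-y))/N\big),\qquad x,y\in\OO^3,\quad|\lambda_x|,|\lambda_y|\lesssim1.$$
For some integer $M\asymp N$, this equals $1$ as soon as $v(\mathsf q(x-y))\ge M$. It therefore depends on the coordinates only modulo $\pi^M$. Replace the coordinates by fixed representatives modulo $\pi^M$, and then replace $x_1$ by $x_1+\pi^Mx_2+\pi^{2M}x_3$. The disjoint union of the rows and the columns is now $L$-separated, with $L=3M$.

On the entries with $x_1=y_1$, the multiplier is $\PP_L$. On the other entries the symbol is $\psi(\lambda_x+\lambda_y-(a+k)/N)$, where $a=v(x_1-y_1)\in[0,L)$ and $k=\min(v(\Phi),L)\in[-L,L]$. The argument of $\psi$ stays in a fixed interval, on which $\psi$ has a Fourier expansion with rapidly decreasing coefficients. So it is enough to bound the symbols $e^{i\kappa a/N}$ and $e^{i\kappa k/N}$, for $\kappa$ real, by $O(1+|\kappa|)$.

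Summation by parts does this for the first symbol, since the $\PP_j$ are contractions. For the second, note that $T_{-L}=1-\PP_L$. Summation by parts then bounds the norm of the image of $A$ by
$$2\|A\|_p+\frac{|\kappa|}N\sum_{|n|\le L}\|T_nA\|_p\lesssim(1+|\kappa|)\|A\|_p,$$
by Theorem~\ref{cone} and H\"older's inequality.
\qed

\section{Proof of Theorem~\ref{cone}}

Put $r=p/2$ and $\theta=r-1\in(0,1)$. All operators are finite dimensional, and $\pair{\cdot,\cdot}$ is the Hilbert--Schmidt product. We write $L_X$ and $R_X$ for left and right multiplication by $X$. For $X\ge0$, $s>0$, $\tau\in(0,1)$ and $\bar\tau=1-\tau$, set
$$\FF(X)=\Tr X^r,\quad C_s(X)=s(s+X)^{-1},\quad\phi_s(X)=1-C_s(X),\quad w_\tau(X)=\tau L_X+\bar\tau R_X.$$
For $Y\ge0$, and for $d=d^*$ supported on the range of $X$, define
\begin{align*}
Q(X,d)&=\int_0^\infty\!\!\int_0^1s^{\theta-1}\pair{d,(s+w_\tau(X))^{-1}d}\,d\tau\,ds
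=\frac1\theta\int_0^\infty s^{\theta-2}\Tr\big[(C_s(X)d)^2\big]\,ds,\\
\Psi(X,Y)&=\int_0^\infty\!\!\int_0^1s^{\theta-1}\Big\langle1,\frac{L_XR_Y}{s+\tau L_X+\bar\tau R_Y}1\Big\rangle d\tau\,ds
=\frac1\theta\int_0^\infty s^\theta\Tr\big[\phi_s(X)\phi_s(Y)\big]\,ds.
\end{align*}
The two expressions agree in each line, by diagonalization, an integration by parts in $s$, and the identity
\begin{equation}\label{feyn}
\frac1{ab}=\int_0^1\frac{d\tau}{(\tau a+\bar\tau b)^2}.
\end{equation}
The function $Q$ is decreasing in $X$ and homogeneous of degree $\theta-1$ in $X$. The Daleckii--Krein formula shows that the second derivative of $\FF$ at $X$ in the direction $d$ is $c_0Q(X,d)$, with a constant $c_0=c_0(\theta)>0$. So, for a pinching $\PP$ and $d=X-\PP X$,
\begin{equation}\label{taylor}
\FF(X)-\FF(\PP X)=c_0\int_0^1(1-\rho)\,Q(\PP X+\rho d,d)\,d\rho.
\end{equation}

For a family $X=(X_t)_{t\in\F}$ of positive operators, we measure the overlap of the $X_t$ in two ways:
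$$\Psi(X)=\sum_{t\ne t'}\Psi(X_t,X_{t'}),\qquad\Xi(X)=\FF\Big(\sum_tX_t\Big)-\sum_t\FF(X_t).$$
Suppose that $X_t=u_tu_t^*$, where the $u_t$ are the column blocks of a matrix $u$. Write $u^*u=\alpha+d$, with $\alpha$ the block diagonal part. Since $(s+u_t^*u_t)^{-1}u_t^*=u_t^*(s+X_t)^{-1}$, we have
\begin{equation}\label{transp}
\Psi(X)=Q(\alpha,d),\qquad\Xi(X)=\FF(\alpha+d)-\FF(\alpha).
\end{equation}
As $\alpha+\rho d\le q\alpha$, formula \eqref{taylor} gives $\Psi(X)\lesssim\Xi(X)$.

Now fix a nontrivial character $\chi$ of $\F$ and a Hilbert space $\bigoplus_{\xi\in\F^2}\mathcal H_\xi$. For $\omega\in\F^2$, let $U_\omega$ act on $\mathcal H_\xi$ by the scalar $\chi(\omega\cdot\xi)$. Call a family $\Pi=(\Pi_t)_{t\in\F}$ of positive operators \emph{admissible} if, for each $\lambda\in\F$, there is a unitary $V_\lambda$, commuting with all the $U_\omega$, such that $V_\lambda U_{\lambda(t^2,t)}$ commutes with $\Pi_t$ for every $t$.

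Let $\alpha_t$, $\beta_t$ and $m_t$ be the pinchings of $\Pi_t$ by $2t\xi_1+\xi_2$, by $\xi_1$, and by $\xi$, respectively. Put $d_t=\Pi_t-\alpha_t$ and $b_t=\beta_t-m_t$, and define
\begin{gather*}
\mathsf E=\Psi(\Pi)-\Psi(m),\qquad\mathsf P=\sum_t\big(Q(\alpha_t,d_t)-Q(m_t,b_t)\big),\qquad\mathsf D=\mathsf P-\mathsf E,\\
\mathsf E_1=\Xi(\Pi)-\Xi(m),\qquad\mathsf E_2=\Xi(\Pi)-\Xi(\beta),\\
\mathsf I=\sum_t\big(\FF(\Pi_t)-\FF(\alpha_t)-\FF(\beta_t)+\FF(m_t)\big).
\end{gather*}

\begin{prop}\label{digit}
There is a constant $C=C(q,\theta)$ such that every admissible family satisfies
$$\mathsf D\ge0,\qquad\mathsf I\ge0,\qquad\mathsf E_1\le\tfrac12\mathsf I+C\mathsf D,\qquad\mathsf E_2\le C(\mathsf I+\mathsf D).$$
\end{prop}

\noindent{\bf Proof of Theorem~\ref{cone} by Proposition~\ref{digit}:}
The symbol of $T_n$ is real and symmetric, so we may assume $A=A^*$. For a matrix $u$, let $u_{(a)}=(\PP_a-\PP_{a+1})u$. Put $v_0=v(2)$ and $J=2v_0+1$.

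\medskip\noindent\emph{Step 1. Boxes.}
Attach to $x$ the polynomial $\zeta_x(t)=x_1t^2+2x_2t+x_3$ and the line $w_2=\zeta_x'(w_1)$ in $F^2$. On this line, $\zeta_x$ is a primitive of $w_2\,dw_1$. The number $\Phi(x,y)$ is the value of $\zeta_x-\zeta_y$ at the point where the two lines cross.

The ends of the tree of lattice classes in $F^2$ are the directions of $F^2$. A \emph{box} $\BB$ consists of a geodesic path $(o_0,\dots,o_J)$ in this tree and a coset $\Omega$ of a lattice $\Lambda$ in the class $o_{v_0}$. Its \emph{level} is $e=v(\det\Lambda)$. Its \emph{rows} are the $x$ whose line meets $\Omega$ and whose direction lies beyond $o_0$, as seen from $o_J$. Its \emph{columns} are those whose line meets $\Omega$ and whose direction lies beyond $o_J$, as seen from $o_0$. We write $u_\BB$ for the corresponding submatrix of $u$.

Choose affine coordinates in which $\Omega=\OO^2$ and $o_i=[\OO\oplus\pi^{v_0-i}\OO]$. The rows and the columns are then the lines
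$$w_2=2\hat\xi_1w_1+\hat\xi_2\quad(\hat\xi_1,\hat\xi_2\in\OO),\qquad\quad w_1=2cw_2+\hat t\quad(c\in\pi\OO,\ \hat t\in\OO).$$
Label a row by the residue $\xi\in\F^2$ of $\hat\xi$, and a column by the residue $t\in\F$ of $\hat t$.

An affine change of coordinates multiplies $w_2\,dw_1$ by its determinant, up to the differential of a quadratic polynomial. So there are $\varpi$ of valuation $e$ and constants $z_x,z_y\in F$ such that, at the crossing point $w\in\OO^2$,
\begin{equation}\label{phase}
\varpi^{-1}\Phi(x,y)=z_x-z_y+\hat\xi_1w_1^2+\hat\xi_2w_1-cw_2^2\equiv z_x-z_y+\xi_1t^2+\xi_2t\pmod{\pi\OO}.
\end{equation}
Let $u_t$ be the column blocks of $u_\BB$, and let $\Pi_t=u_tu_t^*$. Write $\Psi(\BB)$ and $\Xi(\BB)$ for the overlaps of this family. Formula \eqref{phase} has two consequences.
\begin{itemize}
\item[(a)] If $n\le e$, then $T_n$ acts on the box as the pinching by $z\bmod\pi^{n-e}\OO$. In particular it is a contraction there.
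\item[(b)] If $n>e$ and $u=T_nA$, then $\Pi$ is admissible. Indeed, extend $\chi$ to a character of $F/\pi\OO$, lift $\lambda$ to $\OO$, and take $V_\lambda=\mathrm{diag}(\chi(\lambda z_x))$.
\end{itemize}

The box has $q$ \emph{children} $\BB_t$, of level $e+1$. They are given by the reversed path and the cosets $\{w\in\OO^2:w_1\equiv t\}$. We have $u_{\BB_t}=u_t^*$ for self-adjoint $u$, and the columns of $\BB_t$ are grouped by the value of $2t\xi_1+\xi_2$. Every box is a child of exactly one box.

Define \emph{narrow boxes} in the same way, with paths $(o_0,\dots,o_{J+1})$. Their columns are labelled as in the box obtained by deleting $o_{J+1}$. The narrow boxes of level $e+1$ can be listed in two ways, each without repetition.
\begin{itemize}
\item[(i)] Take a box of level $e$ and keep only the rows with a given label $\xi$. This prolongs the path at its start and replaces $\Omega$ by $\{w\in\OO^2:w_2\equiv2\xi_1w_1+\xi_2\}$.
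\item[(ii)] Take a child $\BB_t$ of a box of level $e$ and keep only its columns with a given value of $\xi_1$. This prolongs the path of $\BB_t$ at its end.
\end{itemize}

There is a constant $C_1$ such that $\Psi$ and $\Xi$ vanish on every box of level $e$, narrow or not, whose path is at distance $k\ge C_1(L+|e|)$ from $[\OO^2]$. To see this, note that one of the two sets of directions then has diameter $O(q^{-k})$. By separation, it contains the direction of at most one line of the family. If this is the set of column directions, all columns have the same label. Otherwise there is at most one row line, and a primitive vector of $\Lambda$ in its direction has norm $\gtrsim q^{(k-e)/2}$. Two columns with different labels would cross this line at points differing by such a vector. This is impossible, because all crossing points have norm at most $q^L$. In particular, the sums over boxes of a given level that appear below are finite.

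\medskip\noindent\emph{Step 2. Monotonicity.}
Fix $n$ and let $u=T_nA$. Let $\Psi_e$ be the sum of $\Psi(\BB)$ over the boxes of level $e$, and let $\Psi_e^{\rm nar}$ be the sum over the narrow boxes of level $e$. Define $\Xi_e$ likewise. Summing over the boxes of level $e<n$, we get from (i), and from (ii) and \eqref{transp},
$$\sum\mathsf E=\Psi_e-\Psi^{\rm nar}_{e+1},\qquad\sum\mathsf P=\Psi_{e+1}-\Psi^{\rm nar}_{e+1}.$$
Thus $\sum\mathsf D=\Psi_{e+1}-\Psi_e$. In the same way, $\sum(\mathsf I-\mathsf E_1)=\Xi_{e+1}-\Xi_e$. By (b) and Proposition~\ref{digit},
\begin{equation}\label{mono}
\sum_{\text{level}(\BB)<n}(\mathsf I+\mathsf D)(\BB)\lesssim\Xi_n+\Psi_n\lesssim\Xi_n.
\end{equation}

The right side, which we now write $\Xi_n(T_nA)$, telescopes in $n$. For a box of level $e$, put $\mu(\BB)=\|(T_eA)_\BB\|_p^p$. By (a) applied to the children, a box of level $n$ satisfies $\Xi(\BB)\le\mu(\BB)-\sum_t\mu(\BB_t)$. Hence $\sum_{|n|\le L}\Xi_n(T_nA)$ is at most $\sum\|A_\BB\|_p^p$, summed over the boxes of level $-L$ whose path is within distance $2C_1L$ of $[\OO^2]$.

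An entry $(x,y)$ lies in $O(L)$ of these boxes. Indeed, the path must lie on the geodesic joining the two directions, and $\Omega$ must contain the crossing point. Interpolating the map $A\mapsto(A_\BB)_\BB$ between $p=2$ and $p=\infty$, we obtain
\begin{equation}\label{source}
\sum_{|n|\le L}\Xi_n(T_nA)\lesssim L\|A\|_p^p.
\end{equation}

\medskip\noindent\emph{Step 3. From boxes to the norm.}
The matrix $u_{(a)}^2$ is fixed by $\PP_a$, so $u_{(a)}^2\le q^J\PP_{a+J}(u_{(a)}^2)$. By (M1),
$$\|u\|_p^p\lesssim\FF(\Sigma),\qquad\text{where }\Sigma=\sum_{0\le a<L}\PP_{a+J}(u_{(a)}^2).$$
For $j\ge J$, let $\Sigma_j=\sum_{a\le j-J}\PP_j(u_{(a)}^2)$. The difference $\PP_j\Sigma-\Sigma_j$ is positive and fixed by $\PP_{j+1}$. By \eqref{taylor} and the monotonicity of $Q$, removing it can only increase $\FF(\PP_j\Sigma)-\FF(\PP_{j+1}\Sigma)$. Since $\Sigma=\PP_J\Sigma$, we get
$$\FF(\Sigma)\le\FF(\PP_{L+J}\Sigma)+\sum_{J\le j<L+J}\big(\FF(\Sigma_j)-\FF(\PP_{j+1}\Sigma_j)\big).$$
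The first term is the sum of the $p$-th powers of the norms of the row blocks of $u$ that carry a single triple. On such a block, $T_n$ only deletes columns. So this term is at most $\|A\|_p^p$.

To a ball $D=c+\pi^j\OO\subset\OO$ corresponds a path whose row directions are those with $x_1\in D$, and whose column directions are those with $v(y_1-c)\le j-J$. We say that the boxes on this path have \emph{depth} $j$. Their cosets are the sets
$$\{w:\ w_1\in I,\ \ w_2-2cw_1\in z+\pi^{j+l}\OO\},$$
where $l\in\mathbb Z$ and $I$ is a coset of $\pi^l\OO$. Such a box has level $j+2l$, and we say that it lies \emph{over} $I$.

Put $\sigma(\BB)=\FF(\sum_t\Pi_t)-\FF(\sum_t\beta_t)\ge0$. For $l$ very negative, a single box on the path contains all the lines with the prescribed directions. Its $\sigma$ is the contribution of $D$ to $\FF(\Sigma_j)-\FF(\PP_{j+1}\Sigma_j)$. Moreover, by the definitions,
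$$\sigma(\BB)=\mathsf E_2+\mathsf I+\sum_t\big(\FF(\alpha_t)-\FF(m_t)\big),$$
and the last sum is the sum of $\sigma$ over the grandchildren of $\BB$. We iterate this until the level reaches $n$ or $n+1$. Proposition~\ref{digit} and \eqref{mono} give
\begin{equation}\label{norm}
\|T_nA\|_p^p\lesssim\|A\|_p^p+\Xi_n(T_nA)+\sum\sigma(\BB),
\end{equation}
where the sum runs over the boxes of depth $j\in[J,L+J)$ and of level $n$ or $n+1$.

\medskip\noindent\emph{Step 4. The last term.}
Write $n=j+2l-\epsilon$, with $\epsilon\in\{0,1\}$. As $n$ ranges over $[-L,L]$, the pair $(l,\epsilon)$ takes $O(L)$ values. In view of \eqref{source} and \eqref{norm}, it remains to show that the terms with given $(l,\epsilon)$ add up to $O(\|A\|_p^p)$.

Fix $I=t_0+\pi^l\OO$. Let $A_I$ be the part of $A$ on the entries whose two lines cross at a point with $w_1\in I$. Let $\EE_j$ be the pinching by
$$\big(x_1\bmod\pi^j,\ \ \zeta_x'(t_0)\bmod\pi^{j+l},\ \ \zeta_x(t_0)\bmod\pi^{j+2l-\epsilon}\big).$$
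Let $Z_j$ be the direct sum of the operators $u_\BB u_\BB^*$ over the boxes of depth $j$ over $I$, where $u=T_{j+2l-\epsilon}A$. By (a), $Z_j$ is fixed by $\EE_j$. Its block on a class $S$ of $\EE_j$ is $A_{S,Y}A_{S,Y}^*$. Here $Y$ is the set of $y$ such that, for one and hence all $x\in S$, the lines cross over $I$, $v(x_1-y_1)\le j-J$, and $v(\Phi(x,y))\ge j+2l-\epsilon$.

Split $Z_j=Z_j^{\rm old}+Z_j^{\rm new}$ according to whether $v(x_1-y_1)<j-J$ or $v(x_1-y_1)=j-J$. Then
$$Z_J^{\rm old}=0,\quad Z_{j+1}^{\rm old}\le\EE_{j+1}Z_j,\quad Z_j\le\EE_j(A_I^2),\quad Z_j^{\rm new}\le\EE_j\big((A_I)_{(j-J)}^2\big).$$
Take $W$ from (M2), applied to $A_I^2$. The boxes over $I$ contribute at most
\begin{align*}
\sum_j\big(\FF(Z_j)-\FF(Z_{j+1}^{\rm old})\big)
&\le\sum_j\big(\FF(Z_j)-\FF(Z_j^{\rm old})\big)\le r\sum_j\Tr\big(Z_j^{\rm new}Z_j^\theta\big)\\
&\le r\Tr\Big(\sum_a(A_I)_{(a)}^2\,W^\theta\Big)\lesssim\|A_I\|_p^p.
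\end{align*}
We used the convexity of $\FF$, the operator monotonicity of $X\mapsto X^\theta$, H\"older's inequality, and (M1).

Finally, we show that $\sum_I\|A_I\|_p^p\lesssim\|A\|_p^p$, for arbitrary $A$. The map $A\mapsto\bigoplus_IA_I$ contracts $S^2$. On the summand $I$, use the pinchings $\EE_j'$ by $(x_1\bmod\pi^j,\ x_1t_0+x_2\bmod\pi^{j+l})$. The martingale differences of $A_I$ are
$$(A_I)_{(a)}=\EE_a'(A-\PP_{a+1}A),$$
of operator norm at most $2\|A\|_\infty$. Each block of $\EE_j'\sum_{a<j}(A_I)_{(a)}(A_I)_{(a)}^*$ has the form $A_{S,Y}A_{S,Y}^*$, because for $v(x_1-y_1)<j$ the condition of crossing over $I$ depends only on the class of $x$. The column version is symmetric. So the map is bounded from $S^\infty$ to $BMO$, and (M3) concludes the proof.
\qed

\section{Proof of Proposition~\ref{digit}}

Let $(\omega,\lambda)$ be uniformly distributed on $\F^2\times\F$, and put $\omega_t=\omega+\lambda(t^2,t)$. Replace $\Pi_t$ by the random operator $U_{\omega_t}\Pi_tU_{\omega_t}^*$. By admissibility, this changes none of the quantities in the proposition. Now $\alpha_t$ is the average of $\Pi_t$ along the direction $(2t,1)$, $\beta_t$ is its average along $(1,0)$, and $m_t=\E\Pi_t$.

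For $t\ne t'$, conditionally on $\omega_{t'}$, the point $\omega_t$ is uniform on a line of direction $(t+t',1)$. This has two consequences.
\begin{itemize}
\item[(R1)] A function of $\omega_t$ that is invariant along $(1,0)$, or along $(2t,1)$, is independent of $\omega_{t'}$.
\item[(R2)] For centred Hilbert space valued functions $k_t$ of $\omega_t$,
$$\sum_{t\ne t'}\E\pair{k_t,k_{t'}}\le\sum_t\E\|k_t\|^2.$$
\end{itemize}
For (R2), note that $\E\pair{k_t,k_{t'}}$ is the inner product of the averages of $k_t$ and $k_{t'}$ along $(t+t',1)$. Averages of a centred function along distinct directions are orthogonal, and it remains to apply the Cauchy--Schwarz inequality.

We now omit the index $t$ and mark the index $t'$ with a prime. For families $Y$, $Z$ depending on $s$, write
$$[Y,Z']=\sum_{t\ne t'}\int_0^\infty s^\theta\,\E\Tr(Y_tZ_{t'})\,ds.$$
We have $\Pi\le q\alpha$ and $\alpha,\beta\le qm$. These inequalities pass to $\phi_s$ and, reversed, to $C_s$, with the same constants. All fluctuations below are supported on the range of their base point, so all the integrals converge.

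For $X,Y\ge0$ and $y=Y-X$, put $\nu_s(X,y)=s^{-2}C_s(X)yC_s(X)yC_s(X)$. Let
$$N_s(X,Y)=\phi_s(X)+s^{-1}C_s(X)yC_s(X)-\phi_s(Y)$$
be the gap between $\phi_s$ and its tangent at $X$. The resolvent identity and Taylor's formula give
\begin{equation}\label{gap}
\begin{aligned}
N_s(X,Y)&=(C_s(X)-C_s(Y))\,C_s(Y)^{-1}(C_s(X)-C_s(Y))\\
&=s^{-2}C_s(X)yC_s(Y)yC_s(X)=2\int_0^1(1-\rho)\,\nu_s(X+\rho y,y)\,d\rho.
\end{aligned}
\end{equation}
We use the abbreviations
\begin{gather*}
x=\Pi-m,\quad a=\alpha-m,\quad\hat C=C_s(m),\quad C=C_s(\alpha),\quad\delta=\hat C-C,\quad\hat\phi=\phi_s(m),\\
G=s^{-1}\hat Cx\hat C,\qquad\tilde\phi=\hat\phi+G=\hat\phi^2+s^{-1}\hat C\Pi\hat C,\\
N=N_s(m,\Pi)=\tilde\phi-\phi_s(\Pi),\qquad\Delta=N_s(m,\alpha)=\delta C^{-1}\delta.
\end{gather*}
Note that $0\le\tilde\phi\le q^2\hat\phi$ and $\E\tilde\phi=\hat\phi$. Set
$$\mathsf A=[\Delta,\hat\phi'],\quad\mathsf U=[\nu(m,x),\hat\phi'],\quad\mathsf V=[N,\tilde\phi'],\quad\mathsf W=[N,\hat\phi'],\quad\mathsf f=[G,G'].$$

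For $0\le\rho<1$, put
$$h=(s+w_\tau(\alpha+\rho d))^{-1}d,\qquad g=(s+w_\tau(m+\rho b))^{-1}b,\qquad k=h-g.$$
The averages of $\alpha+\rho d$ and $d$ along $(1,0)$ are $m+\rho b$ and $b$, and $g$ is invariant along $(1,0)$. Expanding the quadratic form in $k$ therefore gives
\begin{equation}\label{pay}
\begin{aligned}
\mathsf P_\rho&:=\sum_t\big(Q(\alpha+\rho d,d)-Q(m+\rho b,b)\big)\\
&=\sum_t\iint s^{\theta-1}\,\E\pair{k,(s+w_\tau(\alpha+\rho d))k}\,d\tau\,ds.
\end{aligned}
\end{equation}
We have $\mathsf P=\mathsf P_0$ and, by \eqref{taylor}, $\mathsf I=c_0\int_0^1(1-\rho)\mathsf P_\rho\,d\rho\ge0$. For $\rho=0$, let
$$\mathsf H=\sum_t\iint s^{\theta-1}\,\E\big(\tau\|\alpha^{1/2}k\|_2^2+\bar\tau\|k\alpha^{1/2}\|_2^2\big)\,d\tau\,ds$$
be the part of \eqref{pay} that comes from $w_\tau(\alpha)$.

\begin{lem}\label{exact}
$\mathsf D\ge\mathsf H+\mathsf A/\theta$.
\end{lem}

\begin{lem}\label{swap}
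$\mathsf U\lesssim\mathsf P+\mathsf V+\mathsf A$, and $\mathsf W\lesssim\mathsf I+\mathsf V+\mathsf A$.
\end{lem}

\begin{lem}\label{flux}
$|\mathsf f|\lesssim(\mathsf H+\mathsf A)^{1/2}(\mathsf U+\mathsf P)^{1/2}$.
\end{lem}

\begin{lem}\label{compare}
For $0<\eta<1$, we have $\mathsf E_1\lesssim\mathsf P+\mathsf V+\eta^{-1}\mathsf U+\eta\mathsf W$. Moreover, $\mathsf E_2\lesssim\mathsf P+\mathsf W$.
\end{lem}

\noindent{\bf Proof of Proposition~\ref{digit} by these lemmas:}
Lemma~\ref{exact} gives $\mathsf D\ge0$. Next,
$$\theta\mathsf E=[\phi(\Pi),\phi(\Pi')]-[\hat\phi,\hat\phi']\le[\phi(\Pi),\tilde\phi']-[\hat\phi,\hat\phi']=\mathsf f-\mathsf V.$$
The first three lemmas then yield
$$\theta\mathsf P+\mathsf V\le\theta\mathsf D+\mathsf f\lesssim\mathsf D+\mathsf D^{1/2}(\mathsf P+\mathsf V+\mathsf D)^{1/2}.$$
Hence $\mathsf P+\mathsf V\lesssim\mathsf D$. By Lemma~\ref{swap}, $\mathsf U\lesssim\mathsf D$ and $\mathsf W\lesssim\mathsf I+\mathsf D$. Now apply Lemma~\ref{compare} with $\eta$ small.
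\qed

\noindent{\bf Proof of Lemma~\ref{exact}:}
Take $\rho=0$. We use the variational formula for parallel sums, in the manner of \cite{PW}. For numbers $A,B\ge0$ and $z_1+z_2+z_3=1$,
$$\frac{AB}{s+A+B}\le A|z_1|^2+B|z_2|^2+\frac{AB}s|z_3|^2,$$
with equality for $(z_1,z_2,z_3)=(B,A,s)/(s+A+B)$. Apply this to the commuting operators $\tau L_X$ and $\bar\tau R_Y$. For matrices with $z_1+z_2+z_3=1$, we get
$$\Big\langle1,\frac{L_XR_Y}{s+\tau L_X+\bar\tau R_Y}1\Big\rangle\le\frac{\Tr(z_1^*Xz_1)}{\bar\tau}+\frac{\Tr(z_2Yz_2^*)}\tau+\frac{\Tr(z_3^*Xz_3Y)}s.$$
Choose the $z_i$ that give equality at $(X,Y)=(\alpha,\alpha')$. In particular, $z_3=s(s+\tau L_\alpha+\bar\tau R_{\alpha'})^{-1}1$. Evaluate the inequality at $(\alpha+d,\alpha'+d')$. By (R1), both $d$ and $d'$ have conditional mean zero given $(\alpha,\alpha')$. So the terms linear in $d$ or in $d'$ have mean zero.

In terms of the spectral projections $E_\lambda$ of $\alpha$ and $E'_\mu$ of $\alpha'$, the remaining term is
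$$\frac{\Tr(z_3^*dz_3d')}s=\sum\frac{s\,\Tr(E_{\lambda_1}dE_{\lambda_2}E'_{\mu_2}d'E'_{\mu_1})}{(s+\tau\lambda_1+\bar\tau\mu_1)(s+\tau\lambda_2+\bar\tau\mu_2)}.$$
The key point is a symmetry of this kernel after integration in $\tau$. Applying \eqref{feyn} twice,
\begin{align*}
&\int_0^1\frac{d\tau}{(s+\tau\lambda_1+\bar\tau\mu_1)(s+\tau\lambda_2+\bar\tau\mu_2)}\\
&\qquad=\int_0^1\!\!\int_0^1\frac{d\sigma\,d\tau}{(s+\sigma\tau\lambda_1+\sigma\bar\tau\mu_1+\bar\sigma\tau\lambda_2+\bar\sigma\bar\tau\mu_2)^2}\\
&\qquad=\int_0^1\frac{d\sigma}{(s+\sigma\lambda_1+\bar\sigma\lambda_2)(s+\sigma\mu_1+\bar\sigma\mu_2)}.
\end{align*}
The integral of the remaining term is therefore $s\int_0^1\pair{h',h}\,d\tau$.

Both $h$ and $g$ are centred, and $\E\pair{h',h}=\E\pair{k',k}$ by (R1). So (R2) and \eqref{pay} give
$$\Psi(\Pi)-\E\Psi(\alpha)\le\sum_t\iint s^\theta\,\E\|k\|_2^2\,d\tau\,ds=\mathsf P-\mathsf H.$$
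Finally, $\alpha$ and $\alpha'$ are independent, and $\E\phi_s(\alpha)=\hat\phi-\E\Delta$. Hence
$$\theta\,\E\Psi(\alpha)\le[\phi(\alpha),\hat\phi']=\theta\Psi(m)-\mathsf A.$$
Adding the two bounds proves the lemma.
\qed

\noindent{\bf Proof of Lemma~\ref{swap}:}
Let $X=\alpha+\rho d$, and let $E_\lambda$ be a spectral projection of $X$. Then $hE_\lambda=\tau^{-1}(\varsigma+X)^{-1}dE_\lambda$, where $\varsigma=(s+\bar\tau\lambda)/\tau$. Changing variables from $\tau$ to $\varsigma$ gives
$$\int_0^1\tau\,hh^*\,d\tau=\int_s^\infty\nu_\varsigma(X,d)\,\frac{d\varsigma}\varsigma.$$
Thus, for any positive family $Z_s$,
\begin{equation}\label{hardy}
\int_0^1\tau\,[hh^*,Z']\,d\tau=[\nu(X,d),(Z^\sharp)'],\qquad Z_s^\sharp=s^{-r}\int_0^s\varsigma^\theta Z_\varsigma\,d\varsigma.
\end{equation}
The same identity holds with $(g,m+\rho b,b)$ in place of $(h,X,d)$.

For $\varsigma\le s$, we have $\hat\phi_s\le\hat\phi_\varsigma\le(s/\varsigma)\hat\phi_s$. So $\hat\phi^\sharp\asymp\hat\phi$. We also have
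$$\hat C_s-\hat C_\varsigma=(s/\varsigma-1)\hat C_\varsigma\hat\phi_s,\qquad\|\Pi^{1/2}\hat C_\varsigma\|_\infty\le q\varsigma^{1/2}.$$
With the formula $\tilde\phi=\hat\phi^2+s^{-1}\hat C\Pi\hat C$, this gives $\tilde\phi_\varsigma\lesssim(s/\varsigma)^2\tilde\phi_s$. Cutting the integral that defines $\tilde\phi^\sharp$ at $\varsigma=\eta s$, we obtain
$$\tilde\phi^\sharp\lesssim\eta^\theta\hat\phi+\eta^{-2}\tilde\phi\qquad(0<\eta<1).$$

By (R1), $[gg^*,\hat\phi']=[gg^*,\tilde\phi']$. Both weights are bounded by $q^2$. So, by \eqref{pay}, we can pass from $h$ to $g$, and back, at the cost of $O(\mathsf P_\rho)$. With \eqref{hardy}, this gives
$$[\nu(X,d),\hat\phi']\lesssim\mathsf P_\rho+\eta^\theta[\nu(X,d),\hat\phi']+\eta^{-2}[\nu(X,d),\tilde\phi'].$$
Choosing $\eta$ small, we conclude that
\begin{equation}\label{swapped}
[\nu(\alpha+\rho d,d),\hat\phi']\lesssim\mathsf P_\rho+[\nu(\alpha+\rho d,d),\tilde\phi'].
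\end{equation}

The first expression in \eqref{gap} gives $N(\alpha,\Pi)\le2N+2q\Delta$. Also $[\Delta,\tilde\phi']=\mathsf A$, by (R1). Hence $[N(\alpha,\Pi),\tilde\phi']\lesssim\mathsf V+\mathsf A$. Integrating \eqref{swapped} against $(1-\rho)\,d\rho$ yields $[N(\alpha,\Pi),\hat\phi']\lesssim\mathsf I+\mathsf V+\mathsf A$. This proves the bound on $\mathsf W$, because $\E N=\E\Delta+\E N(\alpha,\Pi)$.

For $\mathsf U$, take $\rho=0$ in \eqref{swapped} and use $\nu(\alpha,d)\le qN(\alpha,\Pi)$. This gives $[\nu(\alpha,d),\hat\phi']\lesssim\mathsf P+\mathsf V+\mathsf A$. It remains to check that $\nu(m,x)\lesssim\nu(\alpha,d)+\Delta$. This follows from $\hat C\le qC$, from $\|C^{1/2}dC^{1/2}\|_\infty\le qs$, and from the identity
$$C^{1/2}x\hat C=sC^{-1/2}\delta+C^{1/2}dC+(C^{1/2}dC^{1/2})\,C^{-1/2}\delta.$$
\qed

\noindent{\bf Proof of Lemma~\ref{flux}:}
Take $\rho=0$. Let $s_1=s$ and $s_2=s/2$. An index $i\in\{1,2\}$ on $\hat C$, $C$, $\delta$ or $G$ refers to the parameter $s_i$. Put
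$$Y=\hat C_1-\hat C_2=\hat\phi\,\hat C_2,\qquad R=G_1+\tfrac12G_2.$$
A change of variables gives $[G_2,G_2']=2^{\theta+1}\mathsf f$. By the symmetry of the bracket,
$$(1-2^{\theta-1})\,\mathsf f=[G_1-\tfrac12G_2,R']=[s^{-1}(Yx\hat C_1+\hat C_2xY),R'].$$
Since $\theta<1$, it suffices to bound $[s^{-1}Yx\hat C_i,R']$ for $i=1,2$. We know that
\begin{equation}\label{Rbounds}
\pm R\lesssim\hat\phi,\qquad[R^2,\hat\phi']\lesssim\mathsf U,
\end{equation}
the second bound because $G^2\le\nu(m,x)$.

Insert the decomposition
$$x=(a+b)+(\tau ag+\bar\tau ga)+(\tau\alpha k+\bar\tau k\alpha+sk),$$
valid for each $\tau$, and average over $\tau\in[1/3,2/3]$. By (R1), the term $a+b$ contributes zero.

\emph{The terms containing $g$.} Write $|Z|^2=\int_{1/3}^{2/3}[ZZ^*,\hat\phi']\,d\tau$. By \eqref{Rbounds}, a product $Z_1Z_2^*$ contributes $O(|Z_1||Z_2|)$. Insert $\hat C_1^{1/2}\hat C_1^{-1/2}$ between $a$ and $g$. Each term then becomes a combination of such products. One factor has the form $s^{-1}\hat C_ja\hat C_1^{1/2}$. The other has the form $\hat C_jg\hat C_1^{-1/2}$, or the same with $g^*$, which is $g$ with $\tau$ and $\bar\tau$ exchanged.

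Since $\nu(m,a)\le q\Delta$, we have $|s^{-1}\hat C_ja\hat C_1^{1/2}|^2\lesssim\mathsf A$. For the other factor, the equation defining $g$ gives
$$\hat C_jg=(\hat C_jb-\tau s_jg)\,(s-\tau s_j+\bar\tau m)^{-1},$$
and $s-\tau s_j+\bar\tau m\ge(s+m)/3$. Together with \eqref{hardy} for $g$, this shows that
$$|\hat C_jg\hat C_1^{-1/2}|^2\lesssim[\nu(m,b),\hat\phi']+|g|^2\lesssim[\nu(m,b),\hat\phi']\le\mathsf U.$$
The last inequality holds because $b$ is an average of $x$, and $\nu$ is convex in its second variable. These terms therefore contribute $O((\mathsf A\mathsf U)^{1/2})$.

\emph{The terms containing $k$.} We have $Y\alpha Y\lesssim s\hat\phi$, $Y^2\le\hat\phi$, and $\hat C_i\alpha\hat C_i\lesssim s$. Hence
\begin{align*}
s^{-1}|\Tr(Y\alpha k\hat C_iR')|&\lesssim s^{-1/2}\|\alpha^{1/2}k\|_2\,\|R'\hat\phi^{1/2}\|_2,\\
s^{-1}|\Tr(Yk\alpha\hat C_iR')|&\lesssim s^{-1/2}\|k\alpha^{1/2}\|_2\,\|R'\hat\phi^{1/2}\|_2.
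\end{align*}
For the last term, write $Y=(C_1-C_2)+(\delta_1-\delta_2)$. We have $0\le C_1-C_2\le\phi_s(\alpha)$, and $\phi_s(\alpha)$ is bounded both by $\alpha/s$ and by $q\hat\phi$. Also $R'^2\lesssim\hat\phi'$. So
$$|\Tr(Yk\hat C_iR')|\lesssim s^{-1/2}\|\alpha^{1/2}k\|_2\,\|R'\hat\phi^{1/2}\|_2+\|k\|_2\sum_j\|\hat\phi'^{1/2}\delta_j\|_2.$$
Now integrate and use the Cauchy--Schwarz inequality, \eqref{pay}, \eqref{Rbounds}, and $\delta^2\le\Delta$. These terms contribute $O((\mathsf H\mathsf U)^{1/2}+(\mathsf P\mathsf A)^{1/2})$.
\qed

\noindent{\bf Proof of Lemma~\ref{compare}:}
Let $X$ be one of the two families $m$ and $\beta$. Put $y=\Pi-X$ and $X^\rho=X+\rho y$. We first compare the second derivatives of $\Xi(X^\rho)$ and $\Psi(X^\rho)$.

Fix $s$ and $\rho$. Write $(s+L_{X_t^\rho})(s+R_{X_t^\rho})=s^2+M_t$, so that $M_t\ge0$, and let $f_t=(s^2+M_t)^{-1}y_t$. Then $sf_t=\partial_\rho\phi_s(X_t^\rho)$. With $Z=\sum_tX_t^\rho$, we have
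$$(s+L_Z)(s+R_Z)\ge s^2+\sum_tM_t,\qquad\sum_ty_t=s^2\sum_tf_t+\sum_tM_tf_t.$$
By the Cauchy--Schwarz inequality,
\begin{align*}
\Tr\Big[\Big((s+Z)^{-1}\sum_ty_t\Big)^2\Big]&\le s^2\Big\|\sum_tf_t\Big\|_2^2+\sum_t\pair{f_t,M_tf_t}\\
&=\sum_t\Tr\big[((s+X_t^\rho)^{-1}y_t)^2\big]+\sum_{t\ne t'}\pair{sf_t,sf_{t'}}.
\end{align*}
Integrate against $s^\theta ds$, and use $\partial_\rho^2\phi_s(X^\rho)=-2\nu_s(X^\rho,y)$. We obtain
$$\partial_\rho^2\,\E\Xi(X^\rho)\le\frac{c_0}2\,\partial_\rho^2\,\E\Psi(X^\rho)+\frac{2c_0}\theta\,[\nu(X^\rho,y),\phi(X'^\rho)].$$
The first derivatives of $\E\Xi(X^\rho)$ and $\E\Psi(X^\rho)$ vanish at $\rho=0$. For $X=m$, this is because $y$ is centred. For $X=\beta$, it is because all the $\beta_t$ are block diagonal for $\xi_1$, while the $y_t$ have zero diagonal blocks. Thus
\begin{equation}\label{second}
\Xi(\Pi)-\Xi(X)\le\frac{c_0}2\big(\Psi(\Pi)-\Psi(X)\big)+\frac{2c_0}\theta\int_0^1(1-\rho)\,[\nu(X^\rho,y),\phi(X'^\rho)]\,d\rho.
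\end{equation}

Take $X=m$. Then $\Psi(\Pi)-\Psi(m)\le\mathsf P$, by Lemma~\ref{exact}. By concavity, $\phi_s(X'^\rho)\le\tilde\phi'+(1-\rho)\hat\phi'$. By \eqref{gap}, the term $\tilde\phi'$ contributes $O(\mathsf V)$. For the other term, let $\rho_1=1-\eta/2$. On $[0,1]$ we have $(1-\rho)^2\le2(\rho_1-\rho)_++\eta(1-\rho)$. So \eqref{gap} gives
$$\int_0^1(1-\rho)^2\nu(X^\rho,x)\,d\rho\le N(m,X^{\rho_1})+\frac\eta2N\le\frac2\eta\,\nu(m,x)+\frac\eta2N,$$
where we used $X^{\rho_1}\ge\eta m/2$. This proves the bound on $\mathsf E_1$.

Take $X=\beta$. The operators $\beta$ and $\beta'$ are independent, and
$$\hat\phi-\E N=\E\phi_s(\Pi)\le\E\phi_s(\beta)\le\hat\phi.$$
Hence $\Psi(m)-\Psi(\beta)\le2\mathsf W/\theta$, and $\Psi(\Pi)-\Psi(\beta)\le\mathsf P+2\mathsf W/\theta$. Moreover, $\phi_s(X'^\rho)\le q^2\hat\phi'$ and $\E N(\beta,\Pi)\le\E N$. So the integral in \eqref{second} is $O(\mathsf W)$. This proves the bound on $\mathsf E_2$.
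\qed

\section{Proof of Theorem~\ref{decay}}

Here $F$ has characteristic $2$. Liao's proof \cite{Liao} combines two moves in the Weyl chamber. One of them already works for $p>3$, while the other needs $p>4$. We replace the second by the image of the first under the special isogeny of $Sp_4$.

\begin{prop}\label{moves}
Let $p$ and $f$ be as in Theorem~\ref{decay}. Let $3\le j\le i$, with $i+j$ even. Then both
$$|f(D(i,j))-f(D(i+1,j-1))|\quad\text{and}\quad|f(D(i+j,i-j))-f(D(i+j,i-j+2))|$$
are at most $2q^{-(j-2)(1-3/p)}\|m_f\|_{MS^p(L^2G)}$.
\end{prop}

\noindent{\bf Proof of Theorem~\ref{decay} by Proposition~\ref{moves}:}
Three moves of the second kind lead from $(4k,2k)$ to $(4k,2k+6)$. Four moves of the first kind then lead to $(4k+4,2k+2)$. Each of these moves has $j\ge k-2$. Since $f$ vanishes at infinity, summing over $k$ gives the result.
\qed

\noindent{\bf Proof of Proposition~\ref{moves}:}
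We use the following case of \cite[Lemma~4.9]{LdlS}. Let $p>3$ and $k\ge1$, and let $\alpha,\beta:(\OO/\pi^{k+1}\OO)^3\to G$ be two maps. Suppose that $f(\alpha(a_1,a_2,b)\beta(x_1,x_2,y))$ equals $\lambda$ whenever $y-a_1x_1-a_2x_2-b=\pi^k$, and equals $\mu$ whenever this expression is $\pi^{k-1}$. Then
$$|\lambda-\mu|\le2q^{-k(1-3/p)}\|m_f\|_{MS^p(L^2G)}.$$

Consider the matrices
$$n(a_1,a_2,c)=\begin{pmatrix}1&a_1&a_2&c\\0&1&0&a_2\\0&0&1&a_1\\0&0&0&1\end{pmatrix}\in G.$$
With $|a|=\max(|a_1|,|a_2|)$, we have $\|n\|=\max(1,|a|,|c|)$ and $\|\Lambda^2n\|=\max(1,|a|^2,|c|)$. The double coset $KD(i,j)K$ is characterized by $\|g\|=q^i$ and $\|\Lambda^2g\|=q^{i+j}$.

Let $i+j=2m$ and $k=j-2$. Lift the variables to $\OO$. Adapting the matrices of \cite{Liao}, set
\begin{align*}
\alpha(a_1,a_2,b)&=n\big(\pi^{-m}(1+\pi a_1),\ \pi^{1-m}a_2,\ \pi^{2-2m}b\big),\\
\beta(x_1,x_2,y)&=n\big(\pi^{1-m}x_2,\ \pi^{1-m}x_1,\ \pi^{1-2m}x_1+\pi^{2-2m}y\big).
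\end{align*}
The product is a matrix $n$ with $|a|=q^m$ and $c=\pi^{2-2m}(y+a_1x_1+a_2x_2+b)$. It lies in $KD(i,j)K$ in the first case of the lemma, and in $KD(i+1,j-1)K$ in the second. This proves the first estimate.

Let $e_1,\dots,e_4$ be the standard basis of $F^4$. In characteristic $2$, the wedge pairing on $\Lambda^2F^4$ is alternating, and the $G$-invariant bivector $z=e_1\wedge e_4+e_2\wedge e_3$ lies in $z^\perp$. The space $z^\perp/Fz$ has the symplectic basis
$$e_1\wedge e_2,\quad e_1\wedge e_3,\quad e_2\wedge e_4,\quad e_3\wedge e_4.$$
The action of $G$ on this space is a homomorphism $\sigma:G\to G$, the special isogeny. It satisfies $\sigma(K)\subset K$ and $\sigma(D(i,j))=D(i+j,i-j)$. Applying the lemma to $\sigma\circ\alpha$ and $\sigma\circ\beta$ proves the second estimate.
\qed

\end{document}
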